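# Sp(N) invariant Wess–Zumino action and the minimal number of anomalous degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anomalous gauge theory quantized with a Wess–Zumino term acquires new degrees of freedom, whose number depends on the counterterm. We bound this number from below for all metric independent counterterms. In the four dimensional $SU(N)$ model it is at least $2$ and at least $\frac12m(m-1)$, where $m=\lceil N/2\rceil$. The $SO(N)$ and $Sp(N)$ invariant actions are quantized for all $N$, and the latter gives $N/2$ fewer degrees of freedom. This determines the minimum exactly for $N=3,4$ and within an asymptotic factor of two for large $N$. In two dimensions the minimum is found for every compact simple group.

## 1 Introduction

The Schwinger term in the Gauss law commutator of an anomalous gauge theory makes the usual selection of physical states inconsistent [1]. Faddeev and Shatashvili [2] proposed to add the Wess–Zumino (WZ) action [3] to the classical action before quantizing. Gauge invariance is then restored, and some of the former gauge modes become physical. We denote the number of these new degrees of freedom by $\nu$.

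The WZ action is defined only up to the gauge variation of a local counterterm, and $\nu$ depends on this choice. In two dimensions the role of the regularization was studied by Jackiw and Rajaraman [4] and by Lott and Rajaraman [5]. In four dimensions Frolov, Slavnov and Sochichiu [6, 7] constructed an $SO(N)$ invariant WZ action for the $SU(N)$ model. They quantized it for $N=3$ and found $\nu=2$, against $\nu=4$ for the standard action. They also stated, without proof, that the $SO(N)$ invariant action gives the least $\nu$ for every $N$. Sochichiu [8] extended the constraint analysis to the standard $SU(N)$ action with a degenerate symplectic form. Assuming that the secondary constraints are independent, he expressed $\nu$ through the rank of this form, which he did not compute. To our knowledge, no lower bound valid for all counterterms has been given.

We consider all *topological* WZ actions. By this we mean that the counterterm is a polynomial differential form in $A$ and $dA$ with constant coefficients. No invariance is required of it, not even a global one. The four dimensional actions of [2, 6, 7, 8] belong to this class.

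Our main result is that every topological WZ action of the four dimensional $SU(N)$ model, $N\ge3$, satisfies

$$\nu\ \ge\ \max\Big(2,\ \tfrac12m(m-1)\Big),\qquad m=\lceil N/2\rceil .\tag{1.1}$$

We also find the exact values for the standard action and for two coset actions:

$$\nu_{\rm st}=\Big\lfloor\frac{N^2-1}{2}\Big\rfloor,\qquad \nu_{SO}=\Big\lfloor\frac{(N-1)(N+2)}{4}\Big\rfloor,\qquad \nu_{Sp}=\Big\lfloor\frac{(N-2)(N+1)}{4}\Big\rfloor .\tag{1.2}$$

In the last formula $N$ is even, and $Sp(N)\subset SU(N)$ has dimension $N(N+1)/2$.

Since $\nu_{Sp}=\nu_{SO}-N/2$, the minimality statement of [7] fails for every even $N$. By (1.1) it is true for $N=3$. For the minimum over all topological actions we obtain

$$\nu_{\min}(3)=\nu_{\min}(4)=2,\qquad \frac{N^2}{8}-O(N)\le\nu_{\min}(N)\le\frac{N^2}{4}+O(N).\tag{1.3}$$

The exact minimum for $N\ge5$ is not determined here. In two dimensions the answer is complete: for every compact simple group $G$,

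$$\nu_{\min}=\tfrac12(\dim G-\operatorname{rank}G).\tag{1.4}$$

Section 2 describes the topological WZ actions and the $Sp(N)$ invariant one. Section 3 shows that $\nu$ is always half the rank of a finite matrix. In Section 4 we relate this matrix to an exact 2-form on the group and use the two dimensional models as a first application. The four dimensional bound is proved in Section 5. Section 6 contains the derivation of (1.2) and the path integral for the coset actions. Two auxiliary statements are proved in the appendices.

## 2 The Sp(N) invariant WZ action

Let $G$ be a compact simple group whose Lie algebra $\mathfrak g$ has the invariant scalar product $\langle\,,\rangle$. For $SU(N)$ we take $\langle X,Y\rangle=-\operatorname{tr}XY$. In space-time dimension $D=2k-2$ the anomaly is determined by an invariant polynomial $P$ of degree $k$. For fundamental Weyl fermions of $SU(N)$ it is proportional to $\operatorname{tr}F^k$. A nonzero overall factor in $P$ does not affect any rank below, so we drop such factors.

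Let $Q(A,F)$ be a real polynomial $(D+1)$-form in the components of $A$ and $F=dA+A^2$, with constant coefficients, such that

$$dQ=P(F).\tag{2.1}$$

The corresponding WZ action is

$$\alpha(A,g)=\int_{M_{D+1}}\big[Q(A^g)-Q(A)\big],\qquad A^g=g^{-1}Ag+g^{-1}dg,\tag{2.2}$$

where the boundary of $M_{D+1}$ is space-time. The algebra generated by $A$ and $dA$ has no cohomology in positive degree. Two solutions of (2.1) therefore differ by $d\alpha_0$, and their actions differ by $\int[\alpha_0(A^g)-\alpha_0(A)]$. Thus the solutions of (2.1) give exactly the topological WZ actions.

For $\xi\in\mathfrak g$ let $\iota_\xi$ be the antiderivation with $\iota_\xi A=\xi$ and $\iota_\xi F=0$. Restricting forms to space, we define

$$\iota_\eta\iota_\xi Q=\Omega(\xi,\eta)\,d^{D-1}x .\tag{2.3}$$

This is an antisymmetric form on $\mathfrak g$, polynomial in the values of $A_i$ and $F_{ij}$ at one point. Its maximal rank is denoted by $r$. It is attained on an open dense set and does not change if complex values of $A_i$ and $F_{ij}$ are allowed.

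Now take $G=SU(N)$, $N\ge3$, $D=4$, and put $n=\lfloor N/2\rfloor$. Let

$$J=\begin{pmatrix}0&1_n\\ \pm1_n&0\end{pmatrix},\qquad X^\tau=J^{-1}X^TJ .$$

For odd $N$ we use the upper sign and add one more diagonal entry $1$ to $J$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak p$, with $X^\tau=-X$ on $\mathfrak h$ and $X^\tau=X$ on $\mathfrak p$. The upper sign gives the subgroup $H=SO(N)$ and the lower sign gives $H=Sp(N)$. The dimensions $d=\dim\mathfrak p$ are

$$d_{SO}=\tfrac12(N-1)(N+2),\qquad d_{Sp}=\tfrac12(N-2)(N+1).\tag{2.4}$$

Write $A=A_{\mathfrak h}+U$ with $U\in\mathfrak p$, and $F=F_{\mathfrak h}+F_{\mathfrak p}$. The curvature of $A_{\mathfrak h}+tU$ is $F_t=F_{\mathfrak h}+tF_{\mathfrak p}+(t^2-1)U^2$. A symmetrized trace of three matrices vanishes if an even number of them lie in $\mathfrak p$ and the rest in $\mathfrak h$. In particular $\operatorname{tr}F_0^3=0$, and the transgression formula [9] gives a solution of (2.1):

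$$Q_H=3\int_0^1\!dt\,\operatorname{tr}UF_t^2=\operatorname{tr}\Big(3UF_{\mathfrak h}^2+UF_{\mathfrak p}^2-4F_{\mathfrak h}U^3+\tfrac85U^5\Big).\tag{2.5}$$

It is $H$ invariant, and $\iota_\xi Q_H=0$ for $\xi\in\mathfrak h$. Locally, therefore, the action depends on $g$ only through its class in $G/H$.

For $H=SO(N)$ this is the action of [6, 7], up to the invariant counterterms $\operatorname{tr}F_{\mathfrak h}^2$, $\operatorname{tr}F_{\mathfrak p}^2$ and $\operatorname{tr}F_{\mathfrak h}U^2$. Their differentials are linear in $U$ and do not contribute to $\Omega$. For $H=Sp(N)$ the action is known from the theory of Goldstone bosons, see [10]. Here we use it to quantize the anomalous model.

For even $N$ no WZ action can be written on a smaller coset. Indeed, Appendix B shows that for any solution of (2.1)

$$\operatorname{codim}\{\xi\in su(N):\ \iota_\xi Q=0\}\ \ge\ \tfrac12(N-2)(N+1).\tag{2.6}$$

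One global point should be noted. For an odd number of fundamental fermions, the $Sp(N)$ action changes by $\pi$ under $g\to gh$ when $h$ represents the nontrivial element of $\pi_4(Sp(N))$. This is Witten's anomaly [11] (see also [12]), and the action then does not descend globally to the coset. In that case we keep $g\in SU(N)$ and remove the local symmetry $g\to gh$ by adding a counterterm $\alpha_0=c_{ab}F^aF^b$ with generic constants $c_{ab}$. Since $d\alpha_0$ is linear in $A$, the form $\Omega$ is unchanged, and by the next section so is $\nu$. Hence the value $\nu_{Sp}$ is attained for any number of fermions.

## 3 Constraints of a general WZ action

Following [2, 7], we add (2.2) to the action of the Yang–Mills field and the fermions, and impose $A_0=0$. We use the presymplectic form of Dirac's algorithm [13], in which the primary constraints are already solved. The bosonic variables are $A_i$, the electric field $E_i$, and $g$.

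The WZ term is linear in the velocities, so it does not contribute to the Hamiltonian

$$\mathcal H=\int\Big(\tfrac12\langle E_i,E_i\rangle+\tfrac14\langle F_{ij},F_{ij}\rangle\Big)+\mathcal H_\psi(A,\bar\psi,\psi).$$

Its contribution to the presymplectic form is the space integral of the closed form $Q(A^g)-Q(A)$, regarded as a form on the product of configuration space and space.

We describe a variation $X$ by $\xi=g^{-1}\delta g$, $a_i=g^{-1}\delta A_i\,g$ and $e_i=g^{-1}\delta E_i\,g$. Along the variation, $A^g$ has the component $\xi$ and $F^g$ has the mixed component $a_i$. No derivatives of the variations appear. Up to an irrelevant sign of $\Omega$, the bosonic presymplectic form is

$$\varpi(X,X')=\int\Big[\langle e_i,a_i'\rangle-\langle e'_i,a_i\rangle+\Omega(\xi,\xi')+\langle R_i(\xi),a_i'\rangle-\langle R_i(\xi'),a_i\rangle+\Lambda(a,a')\Big].\tag{3.1}$$

Here $\Omega$ is (2.3) evaluated at $A^g$, $F^g$. The term $\langle R_i(\xi),a_i\rangle$ arises from $Q(A^g)$ by replacing one $A^g$ with $\xi$ and one $F^g$ with $a_idx^i$. It too depends only on $A^g$ and $F^g$. The ultralocal term $\Lambda$ will not be needed.

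Varying $e'$, $\xi'$ and $a'$ in turn, we find all null vectors of $\varpi$:

$$X_\xi:\qquad a_i=0,\qquad \xi(x)\in K=\ker\Omega,\qquad e_i=-R_i(\xi).\tag{3.2}$$

They move neither $A$ nor $\psi$. With $E^g=g^{-1}Eg$ we therefore have

$$X_\xi\mathcal H=-\int\chi(\xi),\qquad \chi(\xi)=\langle E_i^g,R_i(\xi)\rangle .\tag{3.3}$$

The secondary constraints are $\chi(\xi)=0$ for $\xi\in K$.

Let $K_0\subset K$ be the subspace on which all $R_i$ vanish. We work on the open dense set of values of $A^g,F^g$ where $\dim K$ and $\dim K_0$ are minimal. Choose a local basis $u_\alpha$ of $K_0$ and complete it by vectors $w_s$, $s=1,\dots,k_1$, to a basis of $K$. The constraints $\chi_s=\chi(w_s)$ are $k_1$ independent linear conditions on $E$.

Since $\varpi$ is closed, the commutator of two null vector fields is null. By (3.3), for any test functions $f,f'$,

$$[X_{f\xi},X_{f'\eta}]\,\mathcal H=0\quad\text{on the surface }\chi=0,\tag{3.4}$$

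where $\xi,\eta$ are any of the basis vectors. For $\xi=u_\alpha$ we have $X_{f\xi}\mathcal H\equiv0$, so (3.4) says that $X_{fu_\alpha}$ preserves the constraints. The directions $K_0$ are therefore gauge directions.

For the other directions, (3.2) gives

$$X_{f^tw_t}\chi_s=M_{st}f^t,\qquad M_{st}=-\langle R_i(w_s),R_i(w_t)\rangle+\dots\tag{3.5}$$

The omitted terms are operators of order at most one, and each carries a factor $E(x)$. At $E=0$, which lies on the constraint surface, $M$ is minus the Gram matrix of independent vectors. This observation is due to Sochichiu [8], who assumed $K_0=0$.

It follows that the symbol of $M$ is generically nonsingular, and that $M$ is invertible as a formal series in $E$. The $\chi_s$ are thus second class. Their conservation fixes the velocities along the $w_s$ and produces no further constraints.

If $k_1=1$, then $M$ is ultralocal on the constraint surface. Indeed, (3.4) makes it a symmetric operator there, and a real symmetric scalar operator of order at most one has order zero.

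Of the $\dim G$ components of $g$, the constraints remove $k_1$ and the gauge directions remove $\dim K_0$. This leaves $\dim G-\dim K=r$ phase space variables per point in addition to $A$, $E$ and the fermions. The Gauss law is imposed afterwards, as in [2, 7], and removes the same number of variables as in a theory without anomaly. Hence for every topological WZ action

$$\nu=\tfrac12\,r .\tag{3.6}$$

## 4 The lower bound for two dimensional models

We first relate $\Omega$, in any dimension, to a 2-form on $G$. Write

$$Q=\langle q(F),A\rangle+\text{terms of higher order in }A .$$

Since $dA=F-A^2$ and $dF=[F,A]$, the part of (2.1) that does not contain $A$ reads $\langle q(F),F\rangle=P(F)$. For $B\in\mathfrak g$ define the 1-form

$$\theta_B=\langle q(g^{-1}Bg),\,g^{-1}dg\rangle\tag{4.1}$$

on $G$. Let $v_X$ be the vector field $\delta g=Xg$. Then

$$\theta_B(v_B)=P(B).\tag{4.2}$$

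This identity does not depend on the counterterm, and all our bounds rest on it.

Take $A=Ba$, where $a$ is an ordinary 1-form on an auxiliary space $\mathbb R^L$ with $L$ large, and regard $A^g$ as a connection on $\mathbb R^L\times G$. Its curvature is $g^{-1}Bg\,da$. Since $a\wedge a=0$, the expansion in the degree along $G$ is

$$Q(A^g)=P(B)\,a(da)^{k-1}+\theta_B\,(da)^{k-1}+a(da)^{k-2}\,\omega_B+\dots,$$

where $\omega_B$ is a 2-form on $G$. The differential of this form is $P(B)(da)^k$, which has no components along $G$. In degree two this gives $\omega_B=-d\theta_B$.

Now restrict to $\mathbb R^{D-1}$ and choose $a$ with $a(da)^{k-2}=d^{D-1}x$. By (2.3), $\omega_B$ at the point $g$ is the value of $\Omega$ at $A=ba$, $F=b\,da$, where $b=g^{-1}Bg$. Therefore

$$\operatorname{rank}d\theta_B\le r\qquad\text{at every point of }G\text{, for every }B.\tag{4.3}$$

Let $T$ be a maximal torus with Lie algebra $\mathfrak t$, and put $\ell=\dim T$. For $B\in\mathfrak t$ the form $\theta_B$ is invariant under left multiplication by $T$. The following statement is proved in Appendix A.

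**Lemma.** *Let $\Theta_B$, $B\in\mathfrak t$, be a smooth family of left $T$ invariant 1-forms on $G$. Define $\Phi(g,B)\in\mathfrak t$ by $\Theta_B(v_X)=\langle\Phi,X\rangle$ for $X\in\mathfrak t$. Suppose that $\langle\Phi,B\rangle>0$ for all $g$ and all $B$ on a sphere $|B|=R$. Then for every $\varepsilon>0$ there is a point $(g,B)$ at which*

$$|B|<R,\qquad|\Phi|<\varepsilon,\qquad \operatorname{rank}d\Theta_B\ge\dim G-\ell .$$

In two dimensions we may normalize $P(B)=\langle B,B\rangle$. By (4.2) the Lemma applies to $\Theta_B=\theta_B$, and (4.3) gives

$$r\ge\dim G-\ell\tag{4.4}$$

for every counterterm.

For the standard choice $Q=\operatorname{tr}(AF-\frac13A^3)$, the form $\Omega(\xi,\eta)$ is proportional to $\langle A_1,[\xi,\eta]\rangle$ and has generic rank $\dim G-\ell$. This is the count found for a particular regularization in [5], and for $SU(2)$ in [7]. By (4.4) no topological counterterm can lower it, which proves (1.4).

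The same argument applies whenever $P$ is definite. For fundamental fermions of $SU(N)$ in $D=6,10,\dots$ it gives $\nu\ge N(N-1)/2$.

## 5 The lower bound for the four dimensional SU(N) model

In four dimensions $P$ changes sign, so the Lemma does not apply to $\theta_B$. We add to $\theta_B$ an auxiliary form that restores positivity, and then show that its differential has a large kernel at the point supplied by the Lemma. The argument works for any odd $k\ge3$.

Write $B=i\operatorname{diag}(b_1,\dots,b_N)$ with $\sum b_a=0$, and normalize $P(B)=\sum b_a^k$. For $\rho\in\mathfrak t$ put

$$\vartheta_\rho=\langle\rho,\,dg\,g^{-1}\rangle .$$

This form is left $T$ invariant and satisfies $\vartheta_\rho(v_X)=\langle\rho,X\rangle$ and $d\vartheta_\rho(v_X,v_Y)=\langle\rho,[X,Y]\rangle$. The kernel of $d\vartheta_\rho$ is the centralizer of $\rho$. If $\rho$ has at least $m$ equal eigenvalues, then

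$$\operatorname{rank}d\vartheta_\rho\le\dim G-\ell-m(m-1).\tag{5.1}$$

Choose a smooth function $u(x)\ge0$, vanishing for $x\ge-1$, such that $f(x)=x^k+|x|\,u(x)$ satisfies

$$f(x)\ge-1-\frac1N\quad(x<-1),\qquad f(x)\to+\infty\quad(x\to-\infty).\tag{5.2}$$

Such a function exists, because the first condition already holds near $x=-1$ with $u=0$. Let $\rho(B)$ be the traceless part of $-i\operatorname{diag}(u(b_1),\dots,u(b_N))$, and set

$$\Theta_B=\theta_B+\vartheta_{\rho(B)} .$$

By (4.2),

$$\langle\Phi,B\rangle=P(B)+\langle\rho(B),B\rangle=\sum_af(b_a).\tag{5.3}$$

The function $f$ is bounded below and tends to $+\infty$ in both directions. So (5.3) is positive on a sufficiently large sphere $|B|=R$. The Lemma with $\varepsilon=1/R$ gives a point $(g,B)$ at which

$$\sum_af(b_a)<1,\qquad \operatorname{rank}\big(d\theta_B+d\vartheta_{\rho(B)}\big)\ge\dim G-\ell .\tag{5.4}$$

Here $d$ is the differential on $G$ at fixed $B$.

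Let $j$ be the number of entries $b_a<-1$ at this point. We use two elementary inequalities:

$$f(x)\ge kx-(k-1)\quad(x\ge-1),\qquad f(x)\ge kx+(k-1)-\frac1N\quad(x<-1).$$

For $x\ge0$ the first is the tangent line inequality at $x=1$. For $-1\le x<0$ it follows from $x^k\ge-1$. The second follows from (5.2), since $kx+k-1<-1$ for $x<-1$. Summing over $a$ and using $\sum b_a=0$, we get

$$\sum_af(b_a)\ge(k-1)(2j-N)-1 .$$

If $j>N/2$, the right-hand side is at least $k-2\ge1$, contrary to (5.4). Hence $j\le N/2$.

Thus at least $m=\lceil N/2\rceil$ of the numbers $u(b_a)$ vanish, and $\rho(B)$ has at least $m$ equal eigenvalues. Combining (4.3), (5.1) and (5.4), we obtain

$$r\ \ge\ \operatorname{rank}d\theta_B\ \ge\ \dim G-\ell-\operatorname{rank}d\vartheta_{\rho(B)}\ \ge\ m(m-1).\tag{5.5}$$

To complete the proof of (1.1) it remains to show that $r\ge4$ for $D=4$. Suppose that $r\le2$. Let $B_i$ be the magnetic field. The part of $\Omega$ linear in $A$ has the form

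$$\sum_{i=1}^3\sigma(A_i,B_i),\qquad \sigma(A,B)(\xi,\eta)=Q_3(\xi,\eta,A;B),\tag{5.6}$$

where $Q_3$ is antisymmetric in its first three arguments. Scaling $A$ to zero shows that (5.6) also has rank at most two. Hence $\sigma\wedge\sigma'=0$ for any two values $\sigma,\sigma'$, equal or not.

The nonzero values of $\sigma$ are therefore decomposable, and the corresponding planes in $\mathfrak g^*$ pairwise intersect nontrivially. Such planes either contain a common line or lie in a common three dimensional space. In the first case $Q_3(\xi,\eta,\cdot\,;\cdot)$ vanishes for $\xi,\eta$ in a hyperplane, and antisymmetry forces $Q_3=0$. In either case the subspace

$$\mathfrak k=\{\xi:\ \sigma(b,b)(\xi,\cdot)=0\ \text{for all } b\in\mathfrak g\}$$

has codimension at most three.

By Section 4, $\mathfrak k$ consists of the left invariant vector fields that are null for all the closed forms $d\theta_B$, $B\in\mathfrak g$. It is therefore a subalgebra. The kernel of its orthogonal action on $\mathfrak k^\perp$ is an ideal of $\mathfrak g$. If this ideal were zero, we would have $\dim\mathfrak k\le3$ and $\dim\mathfrak g\le6$, which is impossible for $N\ge3$. So $\mathfrak k=\mathfrak g$, and $d\theta_B=0$.

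Since $SU(N)$ is simply connected, $\theta_B$ is then the differential of a function. At a maximum of this function, (4.2) gives $P(B)=0$. As $B$ is arbitrary, this is a contradiction. Hence $r\ge4$, and (3.6) and (5.5) give (1.1).

## 6 Quantization of the SO(N) and Sp(N) invariant models

For the action (2.5) the form $\Omega$ annihilates $\mathfrak h$. We show that on $\mathfrak p$ it has the largest possible rank,

$$r=2\lfloor d/2\rfloor .\tag{6.1}$$

By scaling $U$ to zero, it suffices to reach this rank with the part of $\Omega$ linear in $U$. This part comes from $\operatorname{tr}F_{\mathfrak h}U^3$. Up to a constant it equals $\sum_i\sigma(U_i,B_i)$, where $B_i\in\mathfrak h$ are the magnetic components of $F_{\mathfrak h}$ and

$$\sigma(U,B)(\xi,\eta)=\operatorname{tr}\big(\{B,U\}[\xi,\eta]+B\eta U\xi-B\xi U\eta\big).\tag{6.2}$$

We work over the complex numbers and use two of the three pairs $(U_i,B_i)$.

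Label the rows by $1,\dots,n,\,1',\dots,n'$ and, for odd $N$, by an additional index $0=0'$. For the first pair take

$$B=\operatorname{diag}(x,-x,0),\qquad U=\operatorname{diag}(y,y,y_0),\qquad x,y\in\mathbb C^n,\qquad\operatorname{tr}U=0,$$

omitting the last entries for even $N$. Denoting the diagonal entries by $B_a$ and $U_a$, we find

$$\sigma(U,B)(\xi,\eta)=\sum_{a,b}c_{ab}\,\xi_{ab}\eta_{ba},\qquad c_{ab}=B_a(2U_a-U_b)+B_b(U_a-2U_b).\tag{6.3}$$

Here $c_{ba}=-c_{ab}$. For generic $x,y$, all $c_{ab}$ with $a\ne b$ are nonzero:

- If $a,b\ne0$ and $b\ne a'$, then $B_a$ and $B_b$ are independent variables, and their coefficients do not both vanish.
- If $b=a'$, then $c_{aa'}=2B_aU_a$.
- If $b=0$, then $c_{a0}=B_a(2U_a-y_0)$, with $y_0=-2\sum y_i$.

The map $\tau$ sends the matrix unit $E_{ab}$ to $\pm E_{b'a'}$, and $c_{b'a'}=c_{ab}$. The operator $\xi_{ab}\mapsto c_{ab}\xi_{ab}$ therefore preserves $\mathfrak p$. The trace form is nondegenerate on $\mathfrak p$, so the kernel of (6.3) on $\mathfrak p$ is exactly the space $\mathfrak t_{\mathfrak p}$ of diagonal matrices in $\mathfrak p$.

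For the second pair take

$$B'=\operatorname{diag}(\beta,-\beta^T,0),\qquad U'=\operatorname{diag}(\gamma,\gamma^T,0).$$

Here $\beta$ is an arbitrary strictly upper triangular $n\times n$ matrix, and $\gamma$ has entries $1$ below the diagonal and $0$ elsewhere. For $\xi,\eta\in\mathfrak t_{\mathfrak p}$, with first $n$ diagonal entries $\xi_i$ and $\eta_i$, formula (6.2) gives

$$\sigma(U',B')(\xi,\eta)=2\sum_{i<j}\beta_{ij}(\xi_i\eta_j-\xi_j\eta_i).\tag{6.4}$$

The entries $\xi_i$ determine $\xi$, so every antisymmetric form on $\mathfrak t_{\mathfrak p}$ arises in this way. Choose one of maximal rank. For small $\epsilon\ne0$, the rank of $\sigma(U,B)+\epsilon\,\sigma(U',B')$ is at least the rank of the first term plus the rank of the second term on the kernel of the first. This proves (6.1).

The standard action has $Q=\operatorname{tr}(AF^2-\frac12FA^3+\frac1{10}A^5)$ and leads to (6.2) with all arguments in $\mathfrak g$. The same proof works with generic traceless diagonal $U,B$ and with $N\times N$ triangular matrices $U'=\gamma$, $B'=\beta$. It gives (6.1) with $d=N^2-1$. Together with (2.4) and (3.6), this proves (1.2) and hence (1.3). The first values are:

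| $N$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| standard action | 4 | 7 | 12 | 17 | 24 | 31 |
| $SO(N)$ invariant | 2 | 4 | 7 | 10 | 13 | 17 |
| $Sp(N)$ invariant | – | 2 | – | 7 | – | 13 |
| lower bound (1.1) | 2 | 2 | 3 | 3 | 6 | 6 |

We can now list all the constraints of the coset models. For even $d$ we have $K=K_0=\mathfrak h$, and there are no secondary constraints. For odd $d$ there is one more null vector. In an orthonormal basis of $\mathfrak p$ it is

$$w^a=\epsilon^{ab_1b_2\dots b_{d-2}b_{d-1}}\,\Omega_{b_1b_2}\cdots\Omega_{b_{d-2}b_{d-1}} .$$

This vector is not a gauge direction. To see this, take the configuration used above with $F_{\mathfrak p}=0$, and let first $U_i\to0$ and then $\epsilon\to0$. Every limit of the line spanned by $w$ lies in $\mathfrak t_{\mathfrak p}$. In this limit only the term $3\operatorname{tr}UF_{\mathfrak h}^2$ contributes to $R_1(\xi)$, which becomes proportional to $\{\xi,B\}$. This is nonzero for every nonzero $\xi\in\mathfrak t_{\mathfrak p}$.

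So generically $R(w)\ne0$, and there is exactly one secondary constraint $\chi=\langle E^g_i,R_i(w)\rangle$. By Section 3 it is second class, and its bracket $M$ is ultralocal.

The Liouville measure of (3.1) on the constraint surface now gives the generating functional

$$Z=\int DA\,DE\,Dg\,D\bar\psi\,D\psi\;\delta(A_0)\,\mu\;e^{i(S+\alpha)},\qquad
\mu=\begin{cases}\prod_x|\operatorname{Pf}\Omega|,& d\text{ even},\\[2pt] \prod_x|M|\,\delta(\chi),& d\text{ odd}.\end{cases}\tag{6.5}$$

Here $S$ is the first order action of the Yang–Mills field and the fermions, and $Dg$ is the invariant measure on $G/H$. For $Sp(N)$ we assume in (6.5) an even number of fermions, as explained in Section 2.

To obtain $\mu$, note that the terms $R$ and $\Lambda$ in (3.1) can be absorbed into a shift of $e_i$ with unit Jacobian. For even $d$ the top power of $\varpi$ is then $\operatorname{Pf}\Omega$ times the volume form. For odd $d$ it is a constant times the contraction of the volume form with $X_w$. On the surface $\chi=0$ this contraction gives the density $(X_w\chi)\,\delta(\chi)=M\,\delta(\chi)$.

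The gauge invariance of $\mu$ needs no further calculation. The quantities $\Omega$, $R$, $w$ and $\chi$ depend only on $A^g$, $F^g$ and $E^g$. The null vectors act on these variables by

$$\delta A_i^g=\partial_i\xi+[A_i^g,\xi],\qquad \delta E_i^g=[E_i^g,\xi]-R_i(\xi),$$

so $M$ also depends only on $A^g$, $E^g$ and their space derivatives. None of these changes under $A\to A^h$, $E\to h^{-1}Eh$, $g\to h^{-1}g$. The variation of $\alpha$ cancels that of the fermion measure. These are the two properties used in [7] to justify the temporal gauge and the Gauss law for $N=3$, and they now hold for all $N$.

## 7 Discussion

The number of degrees of freedom created by the anomaly can be reduced below that of the $SO(N)$ invariant action for every even $N$. No topological counterterm, however, can make it grow more slowly than $N^2/8$. The bound (5.5) also holds in $D=8,12,\dots$ for the anomaly $\operatorname{tr}F^k$. The transgression form of Section 2 exists in these dimensions as well and has $r\le d$, so the large $N$ estimate in (1.3) holds there too.

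The factor of two in (1.3) remains open. For even $N$, (2.6) and (6.1) show that the $Sp(N)$ invariant action is optimal among all coset actions whose symplectic form has maximal rank on the coset. A further reduction would require additional null vectors at generic field values. We have excluded such a reduction for $N=3,4$ only.

As in [7, 8], the degrees of freedom are counted locally and at generic field values, and the path integral (6.5) is formal. We have not considered metric dependent counterterms, which in general give $g$ a kinetic term of second order. Nor do we make any claim about renormalizability.

## Appendix A

We prove the Lemma of Section 4. The integral identity (A.1) is an elementary form of the Duistermaat–Heckman argument [14].

Let $\mathcal B$ be the ball $|B|\le R$ in $\mathfrak t$, and let $Y=T\backslash G$, with $\dim Y=\dim G-\ell=2p$. The map $\Phi$ is $T$ invariant, so it is defined on $Y\times\mathcal B$. Put

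$$\Phi_s=(1-s)\Phi+sB,\qquad 0\le s\le1 .$$

By compactness, $\langle\Phi_s,B\rangle\ge\delta$ on $Y\times\partial\mathcal B$ for some $\delta>0$ and all $s$.

By Sard's theorem we can choose $\lambda\in\mathfrak t$ with $|\lambda|<\min(\varepsilon,\delta/R,R)$ that is a regular element of $\mathfrak g$ and a regular value of both $\Phi$ and the homotopy. No $\Phi_s$ takes the value $\lambda$ on the boundary. Hence $\mathcal Z=\Phi^{-1}(\lambda)$ is a closed oriented manifold of dimension $2p$. It is cobordant in $Y\times\mathcal B$ to $\Phi_1^{-1}(\lambda)=Y\times\{\lambda\}$. The projection $\pi:\mathcal Z\to Y$ therefore has degree one.

The form $d\vartheta_\lambda$, with $\vartheta_\lambda=\langle\lambda,dg\,g^{-1}\rangle$, descends to a 2-form $\kappa$ on $Y$. Since $\lambda$ is a regular element, $\kappa$ is symplectic.

Regard the family $\Theta_B$ as a single 1-form $\Theta$ on $G\times\mathcal B$ with no $dB$ components. Let $\tilde{\mathcal Z}\subset G\times\mathcal B$ be the preimage of $\mathcal Z$. On $\tilde{\mathcal Z}$ the form $\Theta-\vartheta_\lambda$ is $T$ invariant and vanishes on all $v_X$, $X\in\mathfrak t$. It thus descends to a 1-form $\zeta$ on $\mathcal Z$, and $d\Theta$ descends to $\pi^*\kappa+d\zeta$. By Stokes' theorem,

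$$\int_{\mathcal Z}(\pi^*\kappa+d\zeta)^p=\int_Y\kappa^p\ne0 .\tag{A.1}$$

So there is a point $(g,B)\in\tilde{\mathcal Z}$ at which the kernel of the restriction of $d\Theta$ to $\tilde{\mathcal Z}$ consists only of the vectors $v_X$.

At this point $d\Theta$ is nondegenerate on all of $G\times\mathcal B$. Indeed, $T$ invariance gives

$$d\Theta(v_X,\cdot\,)=-d\langle\Phi,X\rangle .\tag{A.2}$$

By (A.2), a null vector of $d\Theta$ is annihilated by $d\Phi$. It is therefore tangent to $\tilde{\mathcal Z}$ and equals some $v_X$. Then (A.2) gives $d\langle\Phi,X\rangle=0$, and $X=0$ because $\lambda$ is a regular value.

The restriction of a nondegenerate 2-form to a subspace of codimension $\ell$ has a kernel of dimension at most $\ell$. The restriction of $d\Theta$ to $G\times\{B\}$ is $d\Theta_B$. Hence $\operatorname{rank}d\Theta_B\ge\dim G-\ell$ at $g$, where also $|\Phi|=|\lambda|<\varepsilon$. This proves the Lemma.

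## Appendix B

We prove (2.6). If $\iota_\xi Q=0$, then $\langle q(F),\xi\rangle=0$ for all $F$, and so $P(\xi)=\langle q(\xi),\xi\rangle=0$. It therefore suffices to show that a real linear space $V$ of Hermitian $N\times N$ matrices on which $\operatorname{tr}X^3$ vanishes has dimension at most $N(N+1)/2$.

Choose $X\in V$ with the largest possible number $s$ of distinct eigenvalues. Denote them by $x_1,\dots,x_s$ and their multiplicities by $m_1,\dots,m_s$. For $Y\in V$, the diagonal blocks of $Y$ on the eigenspaces of $X$ must be scalar. Otherwise, by first order perturbation theory, $X+\epsilon Y$ would have more than $s$ distinct eigenvalues.

Thus $V$ lies in the space $W$ of Hermitian matrices with scalar diagonal blocks, and

$$\dim W=N^2-\sum_im_i^2+s .$$

Polarizing $\operatorname{tr}X^3=0$ shows that $V$ is isotropic for the quadratic form

$$\operatorname{tr}XY^2=\tfrac12\sum_{i,j}(x_i+x_j)\,\|Y_{ij}\|^2 ,$$

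where $Y_{ij}$ are the blocks of $Y$. The radical of this form on $W$ has dimension

$$z\le\sum_{x_i+x_j=0}m_im_j\le\sum_im_i^2 .$$

The first sum runs over ordered pairs. The second inequality holds because each $i$ has at most one partner $j$ and $2m_im_j\le m_i^2+m_j^2$.

An isotropic subspace has dimension at most $\frac12(\dim W+z)$. Therefore

$$\dim V\le\tfrac12(N^2+s)\le\tfrac12N(N+1),$$

and subtracting this from $N^2-1$ gives (2.6).
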